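\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}}

\begin{document}

\title{Superlinear lower bounds for the diameter\\of unweighted minor-free graphs\\[2mm]
\large An approach through Monge matrices and point--line incidences}
\author{Claude}
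\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diameter of an $n$-vertex graph that excludes a fixed minor can be computed in truly subquadratic time, because the balls of such a graph have bounded VC dimension. Duraj, Konieczny and Pot\k{e}pa asked whether this problem has any conditional lower bound. We prove two, both for unweighted undirected graphs. Under the Boolean matrix multiplication hypothesis, combinatorial algorithms need time $n^{10/9-o(1)}$ on projective-planar graphs of maximum degree~$4$, and hence on $K_7$-minor-free graphs. Under one case of the unbalanced triangle detection hypothesis of Kopelowitz and Vassilevska Williams, for every $\varepsilon>0$ there is an $h$ such that no algorithm of any kind runs in time $\Oh(n^{52/51-\varepsilon})$ on $K_h$-minor-free graphs.
\end{abstract}

\section{Introduction}

The \emph{diameter} of a connected graph is the largest distance between two of its vertices. In a sparse graph on $n$ vertices it can be found in time $\Oh(n^2)$ by breadth-first search from every vertex, and under the Strong Exponential Time Hypothesis the exponent~$2$ cannot be lowered~\cite{RV13}. Much work has therefore gone into restricted classes, above all those defined by an excluded minor. The algorithms for these classes have improved steadily, and it has remained possible that almost linear time suffices for all of them.

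We show that, under two hypotheses on triangle detection, it does not.

\bigskip

\noindent\textbf{Basic notions and definitions.} Graphs are finite, simple, undirected and \emph{unweighted}. The distance between $u$ and $v$ in $G$ is written $d_G(u,v)$, or just $d(u,v)$. To \emph{join} two vertices by a path means to add a path whose inner vertices are new. A graph is \emph{projective-planar} if it embeds in the projective plane. These graphs form a minor-closed class that does not contain $K_7$, so they are $K_7$-minor-free.

We work on a word RAM with words of logarithmic size, and $\Ot$ hides polylogarithmic factors. Algorithms may be randomized with bounded error. When one is used as a subroutine, its error is made negligible by repetition.

\begin{definition}
The \emph{mixed differences} of a matrix $M$ are the numbers
\[\delta_M(i,j)=M(i,j)+M(i+1,j+1)-M(i,j+1)-M(i+1,j).\]
The matrix is \emph{supermodular} (or \emph{inverse Monge}) if they are all nonnegative.
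\end{definition}

\bigskip

\noindent\textbf{Earlier work.} The diameter can be computed in near-linear time on graphs of bounded treewidth~\cite{CK09}. For planar graphs, Cabello~\cite{C19} gave the first truly subquadratic algorithm. The bound was later lowered to $\Ot(n^{5/3})$~\cite{GKMSW21} and recently to $\Ot(n^{3/2})$~\cite{ZP26}.

Beyond planar graphs, the main tool is the fact that the balls of a $K_h$-minor-free graph have VC dimension at most $h-1$~\cite{CEV07,BT15}. By the Sauer--Shelah Lemma, the distances to a small set of vertices can then follow only polynomially many patterns. This leads to algorithms running in time $\Oh(n^{2-c_h})$ with $c_h>0$~\cite{DHV22,LW24,DKP24}, and in time $\Oh(n^{2-1/25})$ on graphs of bounded Euler genus~\cite{KPPS25}.

On the side of hardness, there are lower bounds for planar diameter in the dynamic~\cite{AD16} and distributed~\cite{ACK20} settings. For the ordinary static problem, we know of no published superlinear lower bound in any proper minor-closed class. Abboud, Mozes and Weimann~\cite{AMW23} raised this question for planar graphs. Duraj, Konieczny and Pot\k{e}pa~\cite[Open Problem~3]{DKP24} raised it for minor-free graphs, as follows.

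\begin{problem}\label{problem}
Is there a fixed $h$ for which computing the diameter of an unweighted $K_h$-minor-free graph has a superlinear conditional lower bound?
\end{problem}

We use two hypotheses. The first is equivalent to the Boolean matrix multiplication hypothesis~\cite{VW18}. As usual, \emph{combinatorial} is an informal term that excludes methods such as fast matrix multiplication. None of the diameter algorithms cited above uses such methods.

\begin{hypothesis}\label{hyp:bmm}
There is no $\varepsilon>0$ for which a combinatorial algorithm decides in time $\Oh(N^{3-\varepsilon})$ whether an $N$-vertex graph has a triangle.
\end{hypothesis}

The second hypothesis concerns all algorithms. Consider a tripartite graph whose three edge sets have sizes $m_1\leq m_2\leq m_3$. Kopelowitz and Vassilevska Williams~\cite{KV20} conjectured that detecting a triangle takes time $m_3^{2/3}(m_1m_2)^{1/3}$, up to subpolynomial factors. This is the time they obtain if the matrix multiplication exponent is~$2$. We need only the case $m_2=m_3=m_1^4$. Call a tripartite graph with parts $I,J,Z$ \emph{$\mu$-unbalanced} if it has at most $\mu$ edges between $I$ and $J$, and at most $\mu^4$ edges between $Z$ and each of $I$ and $J$.

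\begin{hypothesis}\label{hyp:unb}
There is no $\varepsilon>0$ for which an algorithm decides in time $\Oh(\mu^{13/3-\varepsilon})$ whether a $\mu$-unbalanced graph has a triangle.
\end{hypothesis}

Alman and Vassilevska Williams~\cite{AV26} recently refuted the 3SUM and APSP hypotheses, and we use neither. Their algorithm is for sparse tripartite graphs with two large parts and one small part, so the general formula of~\cite{KV20} should not be relied on in that range. Hypothesis~\ref{hyp:unb} concerns the opposite shape, with two small parts and one large part, and we know of no algorithm that contradicts it. Our two main theorems are stated as reductions and do not depend on either hypothesis.

\bigskip

\noindent\textbf{Results and organization of the paper.} We answer Problem~\ref{problem} positively. In Section~\ref{sec:proj} we show that an $\Oh(n^c)$-time diameter algorithm for projective-planar graphs of maximum degree~$4$ detects triangles in time $\Ot(N^{4/3+3c/2})$ (Theorem~\ref{thm:dense}). Under Hypothesis~\ref{hyp:bmm}, this gives the lower bound $n^{10/9-o(1)}$ for combinatorial algorithms. It also shows that a near-linear combinatorial $(1+\eta)$-approximation must depend polynomially on $1/\eta$.

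In Section~\ref{sec:apex} we add a bounded number of apex vertices and remove the restriction to combinatorial algorithms (Theorem~\ref{thm:sparse}). Under Hypothesis~\ref{hyp:unb}, the exponent for $K_h$-minor-free graphs is larger than~$1$ when $h$ is large enough, and our lower bound on it tends to $52/51$ as $h$ grows. Section~\ref{sec:conclu} lists some questions that remain open.

\section{Projective-planar graphs}\label{sec:proj}

In the projective plane with its round metric, the points farthest from a given point form a line. Finding a farthest pair is thus a way of finding a point--line incidence. (Reductions from incidence problems to farthest-pair problems are known in computational geometry; see~\cite{E95}.) We build a graph that behaves in the same way. Since there are no weights, every number must be paid for with a path of that length, and the inner vertices of these paths must not affect the diameter.

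\subsection{Planar grids with prescribed distances}

We first realize a supermodular matrix by distances in a subdivided grid. Grids of this kind go back to Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04} and were also used in~\cite{AD16}. That Monge matrices have planar realizations is known~\cite{CO20}. We need a bound on the size and control over all vertices, so we give a full proof.

\begin{lemma}\label{lem:grid}
Let $M$ be a supermodular $k\times l$ integer matrix with entries in $[-R,R]$, where $R\geq\max(k,l)$ is an integer. There is a plane graph $P$ of maximum degree at most~$4$ with $\Oh((k+l)R)$ vertices, whose outer face contains vertices $r_1,\ldots,r_k,c_1,\ldots,c_l$ of degree~$1$ in this cyclic order, such that the following hold for all $i,i',j,j'$.
\begin{enumerate}[(i)]
\item $d_P(r_i,c_j)=22R+M(i,j)$.
\item $d_P(r_i,r_{i'})\leq 21R$ and $d_P(c_j,c_{j'})\leq 21R$.
\item $d_P(r_i,w)+d_P(w,c_j)\leq 72R$ for every vertex $w$ of $P$.
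\end{enumerate}
The graph $P$ can be built in time linear in its size.
\end{lemma}

\begin{proof}
Let $\overline M(i,j)=M(i,j)-M(i,1)-M(1,j)+M(1,1)$. This is the sum of $\delta_M(i',j')$ over $i'<i$ and $j'<j$. Hence $\overline M$ is nondecreasing in both arguments and takes values in $[0,4R]$. For $1\leq i\leq k$ put
\[\alpha(i,j)=\overline M(i,j)+j-1,\qquad \beta(i)=\overline M(k,l)-\overline M(i,l)+k-i.\]
These numbers lie in $[0,5R]$. Also put $\alpha(k+1,j)=\alpha(k,j)$ and $\beta(k+1)=-11R$.

Take vertices $g(i,j)$ for $1\leq i\leq k+1$ and $1\leq j\leq l$, arranged as a grid. Join
\begin{itemize}
\item $g(i,j)$ to $g(i,j+1)$ by a path of length $\alpha(i,j+1)-\alpha(i,j)\geq 1$,
\item $g(i,j)$ to $g(i+1,j)$ by a path of length $\beta(i)-\beta(i+1)\geq 1$,
\item a new vertex $r_i$ to $g(i,1)$ by a path of length $7R-\beta(i)+M(i,1)\in[R,8R]$, for $i\leq k$,
\item a new vertex $c_j$ to $g(k+1,j)$ by a path of length $4R+M(1,j)-M(1,1)-j+1\in[R,6R]$.
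\end{itemize}
Each row of the grid has length at most $5R$ and each column has length at most $16R$. This gives the bound on the size. The assertions on the degrees and on the outer face are clear.

\begin{claim}\label{cl:L}
For $i\leq k$, we have $d_P(g(i,1),g(k+1,j))=11R+\beta(i)+\alpha(i,j)$.
\end{claim}
\claimproof
The path that follows row $i$ and then column $j$ has this length. For the lower bound, fix $j$ and define
\[\phi(g(i',j'))=11R+\beta(i')+\alpha(i',j)-\alpha(i',\min(j',j)).\]
Then $\phi(g(k+1,j))=0$, and $\phi(g(i,1))$ is the claimed distance. It is enough to check that, between neighbouring grid vertices, $\phi$ changes by at most the length of the path that joins them.

Along a horizontal path, the change is either its length or~$0$. Along a vertical path from row $k$ to row $k+1$, it is exactly the length. For $i'<k$,
\[\phi(g(i',j'))-\phi(g(i'+1,j'))=\beta(i')-\beta(i'+1)-\sum_{j'\leq t<j}\delta_M(i',t).\]
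Here the sum is nonnegative and at most $\sum_{t<l}\delta_M(i',t)=\beta(i')-\beta(i'+1)-1$, as required.~\smallqed

\medskip

Adding the lengths of the paths at $r_i$ and $c_j$ to the distance in Claim~\ref{cl:L} gives~(i). Going through the first column or the last row gives~(ii).

The shortest paths used in Claim~\ref{cl:L}, extended to $r_i$ and $c_j$, have length at most $23R$ and cover all of $P$ except the last row. That row lies on a path from $r_k$ to $c_l$ of length at most $8R+11R+5R+6R=30R$. So every vertex lies on a path of length at most $30R$ from some $r_{i'}$ to some $c_{j'}$, and~(iii) follows from~(ii).
\end{proof}

\subsection{Two grids on a M\"obius band}

Let $M$ and $R$ be as in Lemma~\ref{lem:grid}, and let $P$ be the graph it provides. The matrix obtained from $-M$ by reversing the order of the columns is also supermodular. The lemma therefore gives a second graph $P'$ with $d_{P'}(r'_i,c'_j)=22R-M(i,j)$, in which the cyclic order on the outer face is $r'_1,\ldots,r'_k,c'_l,\ldots,c'_1$.

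The graph $G(M)$ is obtained from disjoint copies of $P$ and $P'$ by adding the following paths, called \emph{links} (see Figure~\ref{fig:band}).
\begin{itemize}
\item The \emph{row links} are a path $U_i$ of length $104R$ from $r_i$ to $r'_i$ for each $1\leq i\leq k$, and a path $U_0$ of length $4R$ from $r_1$ to $r'_1$.
\item The \emph{column links} are a path $V_j$ of length $104R$ from $c_j$ to $c'_j$ for each $1\leq j\leq l$, and a path $V_0$ of length $4R$ from $c_1$ to $c'_1$.
\end{itemize}
For $i,j\geq 1$ and integers $b,y\in[-R,R]$, the \emph{row point} $p(i,b)$ is the vertex of $U_i$ that lies $52R+b$ steps from $r_i$, and the \emph{column point} $q(j,y)$ is the vertex of $V_j$ that lies $52R+y$ steps from $c_j$. We put $D=126R$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw (0,0) rectangle (3,2);
\draw (5,0) rectangle (8,2);
\node at (1.5,1) {$P$};
\node at (6.5,1) {$P'$};
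\foreach \i in {1,2,3}{
  \draw (\i-0.5,2) to[bend left=40] (8.5-\i,2);
  \draw (3.5-\i,0) to[bend right=50] (8.5-\i,0);
  \node[below] at (\i-0.5,2) {\scriptsize $r_\i$};
  \node[below] at (8.5-\i,2) {\scriptsize $r'_\i$};
  \node[above] at (3.5-\i,0) {\scriptsize $c_\i$};
  \node[above] at (8.5-\i,0) {\scriptsize $c'_\i$};
}
\end{tikzpicture}
\caption{The graph $G(M)$ for $k=l=3$, without $U_0$ and $V_0$. The column links lie on a twisted band.}
\label{fig:band}
\end{figure}

\begin{lemma}\label{lem:band}
The graph $G(M)$ is projective-planar, has maximum degree at most~$4$ and has $\Oh((k+l)R)$ vertices. Moreover:
\begin{enumerate}[(a)]
\item $d(p(i,b),q(j,y))=D-|M(i,j)+b+y|$;
\item any two row points, and any two column points, are at distance less than $D$;
\item the diameter of $G(M)$ is at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $P$ and $P'$ in two disks, with the vertices $r_i,c_j,r'_i,c'_j$ on the boundaries. The row links can be drawn side by side on one band between the disks, and the column links on a second band. Two disks joined by two bands form an annulus or a M\"obius band, and both surfaces embed in the projective plane. The bounds on the degrees and on the size are immediate.

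\medskip

(a) A path from $p(i,b)$ to $q(j,y)$ starts with at least $51R$ edges of $U_i$ and ends with at least $51R$ edges of $V_j$. No link connects a vertex $r_{i'}$ or $r'_{i'}$ to a vertex $c_{j'}$ or $c'_{j'}$. The path must therefore pass from the first kind to the second inside $P$ or inside $P'$, and this takes at least $21R$ edges. If the path also contains a whole link, its length is at least $51R+51R+21R+4R>D$.

Otherwise, its middle part stays in $P$ or stays in $P'$. The shortest paths of these two types have lengths $D+(M(i,j)+b+y)$ and $D-(M(i,j)+b+y)$.

\medskip

(b) By Lemma~\ref{lem:grid}(ii), any two row links lie on a closed walk of length at most $2\cdot104R+2\cdot 21R=250R$. Any two vertices on row links are thus at distance at most $125R<D$. The same holds for column links.

\medskip

(c) Split the vertices into four groups: those of $P$, those of $P'$, the inner vertices of row links, and the inner vertices of column links. Let $w$ and $w'$ be two vertices. If both lie in $P$, or both in $P'$, then by Lemma~\ref{lem:grid}(iii) they lie on a closed walk of length at most $144R<2D$. If both lie in the third group, or both in the fourth, the proof of~(b) applies.

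Suppose now that they lie in different groups. Let $U_i$ be the row link that has $w$ or $w'$ as an inner vertex, with $i=0$ if there is none. Choose $V_j$ in the same way. If $i,j\geq1$, then $U_i$, $V_j$ and shortest paths in $P$ and $P'$ form a cycle through $w$ and $w'$ of length
\[208R+(22R+M(i,j))+(22R-M(i,j))=2D.\]
If $i=0$ or $j=0$, connect the ends of $U_i$ and $V_j$ by a walk in $P$ and a walk in $P'$, each passing through $w$ or $w'$ if that vertex belongs to its group. By Lemma~\ref{lem:grid}(iii), the resulting closed walk can be chosen with length at most $104R+4R+2\cdot72R=2D$. In all cases, $d(w,w')\leq D$.
\end{proof}

Because of~(c), a single pendant edge is enough to mark a point.

\begin{corollary}\label{cor:test}
Let $\mathcal P$ be a set of row points and $\mathcal Q$ a set of column points of $G(M)$. Attach a new leaf to each vertex of $\mathcal P\cup\mathcal Q$. The resulting graph has diameter $D+2$ if there are $p(i,b)\in\mathcal P$ and $q(j,y)\in\mathcal Q$ with $M(i,j)+b+y=0$. Otherwise, it has diameter at most $D+1$.
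\end{corollary}

For example, take $M(i,j)=ij$, $k=l=t$ and $R=2t^2$, and mark all points. This gives a projective-planar graph with $n=\Oh(t^3)$ vertices whose diametral pairs are the $\Omega(n^{4/3})$ incidences of a point--line configuration. Thus balls of bounded VC dimension can still be as complicated as the extremal examples for the Szemer\'edi--Trotter Theorem.

\subsection{A supermodular matrix with many zeros}

To encode a graph, we need to alter the entries of a matrix without losing supermodularity. So we look for a matrix with positive mixed differences, small entries and many zeros. Its zeros will be the incidences in the grid configuration of Elekes~\cite{E02}, with one row for each line and one column for each point. The difficulty is that this configuration has many parallel lines and many points with the same abscissa. The natural matrix then has many mixed differences equal to zero. We correct this by multiplying it by a suitable factor.

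\begin{lemma}\label{lem:zeros}
Let $s,A,X$ be positive integers with $AX=s^2$. There is an explicit integer matrix $F$ with $2As^2$ rows and $2Xs^2$ columns that has the following properties.
\begin{enumerate}[(i)]
\item All mixed differences of $F$ are at least~$2$.
\item All entries of $F$ have absolute value at most $72s^6$.
\item The rows are split into $As$ classes and the columns into $Xs$ classes, each of size $2s$, so that every row class and every column class meet in at least one zero entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=2s^2$, and note that $A,X\leq T/2$. Write a row index as $u=Ta+b$ and a column index as $v=Tx+y$, where $0\leq a<A$, $0\leq x<X$ and $0\leq b,y<T$. Define
\[F(u,v)=(y+ax-b)\,\bigl(4T^2+2T(a-x)+b-y+ax\bigr).\]
The first factor has absolute value at most $3T/2$, and the second at most $6T^2$. Hence $|F(u,v)|\leq 9T^3=72s^6$, which is~(ii).

Expanding the product gives
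\begin{align*}
F(u,v)={}&2uv+2T\,a\,x(T-x)+2T\,a^2x+a^2x^2\\
&-(b^2+4T^2b+2Tab)-(y^2-4T^2y+2Txy).
\end{align*}
Each bracket on the second line depends on only one of $u$ and $v$, so it contributes nothing to the mixed differences. The term $2uv$ contributes~$2$. Each of the other three terms is a nondecreasing function of $u$ times a nondecreasing function of $v$, because $x(T-x)$ increases for $x\leq T/2$. Such a product is supermodular, and~(i) follows.

Put row $u$ in the class $(a,\ b\bmod s)$ and column $v$ in the class $(x,\ \lfloor y/s\rfloor\bmod s)$. Every class has size $2s$. Given classes $(a,b_0)$ and $(x,y_0)$, let
\[y=sy_0+\bigl((b_0-ax)\bmod s\bigr),\qquad b=y+ax.\]
Then $y<s^2$ and $b<T$, and we have $\lfloor y/s\rfloor=y_0$ and $b\equiv b_0\pmod s$. The corresponding entry lies in the two given classes, and its first factor is zero. This proves~(iii).
\end{proof}

\subsection{Reduction from triangle detection}

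We can now prove our first main result.

\begin{theorem}\label{thm:dense}
Let $c\geq1$. If the diameter of an $n$-vertex projective-planar graph of maximum degree at most~$4$ can be computed in time $\Oh(n^c)$, then a triangle in an $N$-vertex graph can be detected in time $\Ot(N^{4/3+3c/2})$. The reduction is deterministic and combinatorial.
\end{theorem}

\begin{proof}
Let $s=\lceil N^{1/6}\rceil$, and let $\Gamma$ be a graph with vertex set $\{1,\ldots,N\}$. Let $F$ be the matrix of Lemma~\ref{lem:zeros} for $A=X=s$. It has $2s^3$ rows in $s^2$ classes, and likewise for the columns. Split $V(\Gamma)$ into at most $s^4$ blocks of size at most $s^2$. For each ordered pair $(I,J)$ of blocks, we use one diameter computation to decide whether $\Gamma$ has a triangle $ijz$ with $i\in I$ and $j\in J$.

Assign distinct row classes to the vertices of $I$ and distinct column classes to the vertices of $J$. A vertex \emph{owns} the rows or columns of its class. Let $E(u,v)=0$ if $F(u,v)=0$ and the owners of row $u$ and column $v$ exist and are adjacent in $\Gamma$. Let $E(u,v)=1$ otherwise. The matrix
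\[M=2F+E\]
has mixed differences at least $4-2$, so it is supermodular. Form $G(M)$ with $R=145s^6$, and let
\begin{align*}
\mathcal P&=\{p(u,2z): z\text{ is adjacent in }\Gamma\text{ to the owner of row }u\},\\
\mathcal Q&=\{q(v,-2z): z\text{ is adjacent in }\Gamma\text{ to the owner of column }v\}.
\end{align*}

\begin{claim}\label{cl:dense}
There are $p(u,2z)\in\mathcal P$ and $q(v,-2z')\in\mathcal Q$ with $M(u,v)+2z-2z'=0$ if and only if $\Gamma$ has a triangle $ijz$ with $i\in I$ and $j\in J$.
\end{claim}
\claimproof
If the equation holds, then $E(u,v)$ is even, and hence zero. So $F(u,v)=0$, and the owners $i$ of $u$ and $j$ of $v$ are adjacent. The equation now reads $z=z'$, and this vertex is adjacent to both $i$ and $j$.

Conversely, let $ijz$ be such a triangle. By Lemma~\ref{lem:zeros}(iii), there are a row $u$ owned by $i$ and a column $v$ owned by $j$ with $F(u,v)=0$. Then $M(u,v)=0$, while $p(u,2z)\in\mathcal P$ and $q(v,-2z)\in\mathcal Q$.~\smallqed

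\medskip

By Corollary~\ref{cor:test}, the condition in Claim~\ref{cl:dense} can be read off from the diameter of a projective-planar graph of maximum degree at most~$4$. This graph has $\Oh(s^9)$ vertices and is built in time $\Oh(s^9)$. There are at most $s^8$ pairs of blocks, so the total time is $\Ot(s^{8+9c})=\Ot(N^{4/3+3c/2})$.
\end{proof}

The exponent $4/3+3c/2$ is less than~$3$ exactly when $c<10/9$. This has the following consequence.

\begin{corollary}\label{cor:dense}
Assume Hypothesis~\ref{hyp:bmm}, and let $\varepsilon>0$. No combinatorial algorithm computes the diameter of projective-planar graphs of maximum degree at most~$4$ in time $\Oh(n^{10/9-\varepsilon})$. The same holds for $H$-minor-free graphs whenever $H$ is not projective-planar, and in particular for $K_7$-minor-free graphs.
\end{corollary}

The diameter of a projective-planar graph can be approximated within a factor $1+\eta$ in time $\Ot(n\,\eta^{-\Oh(1)})$~\cite{W25}. For combinatorial algorithms, the polynomial dependence on $1/\eta$ cannot be avoided.

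\begin{corollary}
Assume Hypothesis~\ref{hyp:bmm}, and let $0\leq\gamma<1/6$. No combinatorial algorithm approximates the diameter of projective-planar graphs within a factor $1+\eta$, for any given $\eta>0$, in time $\Ot(n\,\eta^{-\gamma})$.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:dense} we have $D=\Oh(s^6)$, and the choice $\eta=1/(4D)$ separates diameter $D+2$ from diameter at most $D+1$. We would thus detect triangles in time $\Ot(s^{17+6\gamma})=\Ot(N^{17/6+\gamma})$.
\end{proof}

\section{Graphs excluding a larger clique minor}\label{sec:apex}

Theorem~\ref{thm:dense} is no obstacle to algebraic algorithms, since fast matrix multiplication already detects triangles faster than that reduction does. For a bound against all algorithms we must start from sparse instances. The previous encoding does not suit them, because it reserves a position for the third vertex $z$ on every link, however few neighbours $z$ has. In this section we treat $z$ as a label instead, and pay only for the edges that are present.

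\subsection{Comparing labels with apex vertices}

A few additional vertices can compare two vectors coordinate by coordinate. This idea underlies the lower bounds in~\cite{RV13,AVW16}. We combine it with the graph $G(M)$.

\begin{lemma}\label{lem:labels}
Fix an integer $\tau\geq2$. Let $M$, $k$, $l$ and $R$ be as in Lemma~\ref{lem:grid}, and let $\lambda$ be a positive integer. Let $\cA$ be a nonempty set of pairs $(p,z)$ and $\cB$ a nonempty set of pairs $(q,z)$, where $p$ is a row point of $G(M)$, $q$ is a column point, and $0\leq z<\lambda^\tau$ is an integer. Let $S$ be the set of points that occur in these pairs. In time linear in its size, one can build a $K_{4\tau+5}$-minor-free graph with
\[\Oh\bigl((k+l)R+|S|(R+\lambda)+\lambda(|\cA|+|\cB|)\bigr)\]
vertices whose diameter determines whether there are $(p(i,b),z)\in\cA$ and $(q(j,y),z')\in\cB$ with
\begin{equation}\label{eq:match}
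M(i,j)+b+y=0\quad\text{and}\quad z=z'.
\end{equation}
\end{lemma}

\begin{proof}
We call the elements of $\cA\cup\cB$ \emph{items}. Let $\xi$ be an item whose label has digits $z_1,\ldots,z_\tau$ in base $\lambda$. Put $\varphi_0(\xi)=0$. For $1\leq t\leq\tau$, put $\varphi_t(\xi)=z_t$ and $\varphi_{\tau+t}(\xi)=-z_t$ if $\xi\in\cA$, and use the opposite signs if $\xi\in\cB$. Let $\Lambda=D+2\lambda$. We build a graph $G$ in three steps.
\begin{enumerate}
\item Add vertices $o,o_1,\ldots,o_{2\tau}$ to $G(M)$. Join $o$ to each $o_t$ by a path of length $\lambda$, and to each point of $S$ by a path of length $D/2+\lambda$. The graph obtained so far is the \emph{core}.
\item For each $p\in S$ (a row point or a column point), add vertices $p^0,\ldots,p^{2\tau}$. Join $p^0$ to $p$ by a path of length $\Lambda$. For $t\geq1$, join $p^t$ to $o_t$ by a path of length $\Lambda+D/2$. These are the \emph{long paths}.
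\item Add each item $\xi=(p,z)$ as a vertex. For $0\leq t\leq2\tau$, join it to $p^t$ by a \emph{spoke} of length $2\lambda+\varphi_t(\xi)$. Also attach to it a pendant path of length $5\lambda$, called its \emph{tail}.
\end{enumerate}
The \emph{cluster} of $p$ consists of $p^0,\ldots,p^{2\tau}$ and the items at $p$, with their spokes and tails. The graph $G$ has the stated size.

\begin{claim}
The graph $G$ is $K_{4\tau+5}$-minor-free.
\end{claim}
\claimproof
Delete the $2\tau+1$ vertices $o,o_1,\ldots,o_{2\tau}$. Every $2$-connected subgraph of the remaining graph lies in $G(M)$ or in one cluster. The graph $G(M)$ has no $K_7$ minor. A cluster becomes a forest when $2\tau+1$ vertices are deleted, so it has no $K_{2\tau+4}$ minor. Since $2\tau+4\geq7$, the remaining graph has no $K_{2\tau+4}$ minor, and $G$ has no $K_{4\tau+5}$ minor.~\smallqed

\medskip

Let $\Theta=2\Lambda+D+4\lambda$.

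\begin{claim}\label{cl:items}
Two items are at distance at least $\Theta$ if and only if one is in $\cA$, the other is in $\cB$, and they satisfy~\eqref{eq:match}.
\end{claim}
\claimproof
Let $\xi$ and $\zeta$ be items at points $p$ and $q$. Going through $p^0$, $G(M)$ and $q^0$ shows that
\[d_G(\xi,\zeta)\leq\Theta-\bigl(D-d_{G(M)}(p,q)\bigr).\]
By Lemma~\ref{lem:band}, this is less than $\Theta$ unless one item is in $\cA$, the other is in $\cB$, and the first equation of~\eqref{eq:match} holds. Going through $o_t$ shows that $d_G(\xi,\zeta)\leq\Theta+\varphi_t(\xi)+\varphi_t(\zeta)$. If $\xi\in\cA$ and $\zeta\in\cB$ have different labels, this is less than $\Theta$ for some $t$.

Conversely, suppose that $\xi\in\cA$ and $\zeta\in\cB$ satisfy~\eqref{eq:match}, so that $d_{G(M)}(p,q)=D$. Consider a path from $\xi$ to $\zeta$. Clusters are attached to the core only by long paths, so the path contains an even number of long paths, and at least two. If it contains four or more, its length is at least $4\Lambda>\Theta$.

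Otherwise, it goes from $\xi$ to some $p^t$ inside the cluster of $p$, crosses the core, and goes from some $q^{t'}$ to $\zeta$ inside the cluster of $q$. Every spoke has length strictly between $\lambda$ and $3\lambda$, and a route from $\xi$ to $p^t$ other than the direct spoke uses at least three spokes. The first part therefore has length at least $2\lambda+\varphi_t(\xi)$. Likewise, the last part has length at least $2\lambda+\varphi_{t'}(\zeta)$. It remains to show that the part from $p^t$ to $q^{t'}$ has length at least $2\Lambda+D-\varphi_t(\xi)-\varphi_{t'}(\zeta)$.
\begin{itemize}
\item If $t=t'=0$, the part in the core either stays in $G(M)$ or passes through $o$. In both cases it has length at least $D$.
\item If $t=t'\geq1$, the two long paths have total length $2\Lambda+D$, and $\varphi_t(\xi)+\varphi_t(\zeta)=0$.
\item If $t\neq t'$, the part in the core passes through $o$. Each of $p^t$ and $q^{t'}$ is then at least $\Lambda+D/2+\lambda$ steps from $o$ along the path, while $\varphi_t(\xi)+\varphi_{t'}(\zeta)>-2\lambda$.
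\end{itemize}
Hence $d_G(\xi,\zeta)\geq\Theta$.~\smallqed

\medskip

By Lemma~\ref{lem:band}(c), every vertex of the core or of a long path is at distance at most $\Lambda+D/2+\lambda$ from $o$. Every vertex of a spoke is at distance at most $\Lambda+D/2+4\lambda$ from $o$. So any two of these vertices are at distance at most $\Theta+4\lambda$, and any one of them is at distance at most $\Theta+9\lambda$ from any vertex of a tail.

It follows that $G$ has diameter at least $\Theta+10\lambda$ if and only if the far ends of two tails are at distance at least $\Theta+10\lambda$. This happens exactly when two items are at distance at least $\Theta$. The lemma now follows from Claim~\ref{cl:items}.
\end{proof}

\subsection{Reduction from unbalanced triangle detection}

Since the edges between $I$ and $J$ are now sparse, several vertices will share a class of rows or columns. We store the name of each edge in the matrix, so that this sharing creates no false triangles.

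\begin{theorem}\label{thm:sparse}
Let $\tau\geq2$ be an integer and let $c\geq1$. If the diameter of an $n$-vertex $K_{4\tau+5}$-minor-free graph can be computed in time $\Oh(n^c)$, then a randomized algorithm detects a triangle in a $\mu$-unbalanced graph in time $\Ot(\mu^{c(17/4+4/\tau)})$.
\end{theorem}

\begin{proof}
Let the input have parts $I,J,Z$ and no isolated vertices, so that $|Z|\leq2\mu^4$. Let $H$ be the subgraph induced by $I\cup J$. Let $\sigma$ be the least power of two with $\sigma^4\geq\mu$, and let $s=4\sigma$. Thus $s=\Oh(\mu^{1/4})$.

Call a vertex of $H$ \emph{light} if its degree in $H$ is at most $\sigma$, and \emph{heavy} otherwise. For every edge $wz$ with $w$ light and $z\in Z$, we test whether $z$ is adjacent to one of the neighbours of $w$ in $H$. This takes time $\Ot(\mu^{17/4})$ and finds a triangle if there is one through a light vertex.

Each of $I$ and $J$ has at most $\sigma^3$ heavy vertices. Split the edges $ij$ with two heavy ends into $\Oh(\log^2\mu)$ groups, according to the powers of two $d$ and $d'$ such that $d\leq\deg_H(i)<2d$ and $d'\leq\deg_H(j)<2d'$. We treat each nonempty group separately. Let $H'$ be the graph formed by one group, and let $\Delta_I$ and $\Delta_J$ be the largest degrees in $H'$ of a vertex of $I$ and of a vertex of $J$.

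\begin{claim}\label{cl:shape}
There are positive integers $A$ and $X$ with $AX=s^2$, $Xs\geq8\Delta_I$ and $As\geq8\Delta_J$.
\end{claim}
\claimproof
We have $\Delta_I,\Delta_J\leq\sigma^3$. At most $\mu/d$ vertices of $I$ belong to $H'$, so $\Delta_J\leq\mu/d$. As $\Delta_I<2d$, we get $\Delta_I\Delta_J\leq2\sigma^4$.

Let $X\geq1$ be the least power of two with $Xs\geq8\Delta_I$. Then $X\leq s^2$, so $A=s^2/X$ is an integer. If $X=1$, then $As=s^3\geq8\Delta_J$. Otherwise $Xs<16\Delta_I$, and $As=s^4/(Xs)>16\sigma^4/\Delta_I\geq8\Delta_J$.~\smallqed

\medskip

Let $F$ be the matrix of Lemma~\ref{lem:zeros} for these values of $s$, $A$ and $X$. Assign to each vertex of $H'$ in $I$ a random row class, and to each vertex of $H'$ in $J$ a random column class, uniformly and independently. A \emph{cell} is a pair formed by a row class and a column class. Each edge of $H'$ falls into one cell, and we call the edge \emph{alone} if no other edge of $H'$ falls into that cell.

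Fix an edge $ij$ of $H'$. We count separately the other edges at $i$, the other edges at $j$, and the edges disjoint from $ij$. By Claim~\ref{cl:shape}, the probability that $ij$ is not alone is at most
\begin{equation}\label{eq:alone}
\frac{\Delta_I}{Xs}+\frac{\Delta_J}{As}+\frac{\mu}{s^4}\leq\frac18+\frac18+\frac1{256}<\frac12.
\end{equation}

Let $W=\sigma^3+1$. On each side, name the vertices of $H'$ by distinct integers from $\{1,\ldots,W-1\}$. The number $i+Wj$ then lies strictly between $0$ and $W^2$, and it determines the pair $(i,j)$. Let $E(u,v)=i+Wj$ if the cell containing the entry $(u,v)$ holds an edge $ij$ that is alone, and let $E(u,v)=0$ otherwise. The matrix
\[M=W^2F-E\]
is supermodular, because the mixed differences of $W^2F$ are at least $2W^2$ and those of $E$ are at most $2W^2$. We take $R=73s^6W^2=\Oh(s^{12})$.

Let $\lambda=\lceil(2\mu^4)^{1/\tau}\rceil$, and name the vertices of $Z$ by distinct nonnegative integers less than $\lambda^\tau$. With $i$ and $j$ ranging over the vertices of $H'$ in $I$ and in $J$, let
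\begin{align*}
\cA&=\{(p(u,i),z): iz\text{ is an edge and row }u\text{ is in the class of }i\},\\
\cB&=\{(q(v,Wj),z): jz\text{ is an edge and column }v\text{ is in the class of }j\}.
\end{align*}
If one of these sets is empty, then no edge of $H'$ lies in a triangle, and we skip the group.

\begin{claim}\label{cl:sparse}
Some item of $\cA$ and some item of $\cB$ satisfy~\eqref{eq:match} if and only if the input has a triangle $ijz$ in which $ij$ is an edge of $H'$ that is alone.
\end{claim}
\claimproof
If $(p(u,i),z)$ and $(q(v,Wj),z)$ satisfy~\eqref{eq:match}, then $W^2F(u,v)=E(u,v)-(i+Wj)$. The right-hand side has absolute value less than $W^2$, so both sides are zero. Hence $E(u,v)=i+Wj$, which means that $ij$ is an edge of $H'$ that is alone. By the definition of the items, $iz$ and $jz$ are edges as well.

Conversely, given such a triangle, use Lemma~\ref{lem:zeros}(iii) to choose an entry $(u,v)$ with $F(u,v)=0$ in the cell of $ij$. Then $M(u,v)+i+Wj=0$, and the items $(p(u,i),z)$ and $(q(v,Wj),z)$ satisfy~\eqref{eq:match}.~\smallqed

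\medskip

We test the condition of Claim~\ref{cl:sparse} with Lemma~\ref{lem:labels}. The matrix $M$ has $\Oh(s^4)$ rows and columns. Since each class has size $2s$, at most $4s\sigma^3=\Oh(s^4)$ points occur in the items, and there are at most $4s\mu^4$ items. The graph given by the lemma therefore has
\[\Oh(s^{16}+s^4\lambda+\lambda s\mu^4)=\Oh(\mu^{17/4+4/\tau})\]
vertices. By Claim~\ref{cl:sparse}, the test reports no false triangle. By~\eqref{eq:alone}, if some edge of $H'$ lies in a triangle, then the test succeeds with probability at least $1/2$. Running it twice for each of the $\Oh(\log^2\mu)$ groups completes the proof of Theorem~\ref{thm:sparse}.
\end{proof}

Since $\frac{52}{51}\cdot\frac{17}{4}=\frac{13}{3}$, we obtain the following by taking $\tau$ large. The explicit case is $\tau=96$.

\begin{corollary}\label{cor:sparse}
Assume Hypothesis~\ref{hyp:unb}. For every $\varepsilon>0$ there is an $h$ such that no algorithm computes the diameter of $K_h$-minor-free graphs in time $\Oh(n^{52/51-\varepsilon})$. Explicitly, on $K_{389}$-minor-free graphs no algorithm runs in time $\Oh(n^{104/103-\varepsilon})$ for any $\varepsilon>0$.
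\end{corollary}

\section{Conclusion}\label{sec:conclu}

Corollaries~\ref{cor:dense} and~\ref{cor:sparse} give evidence that excluding a minor is not enough for an almost linear diameter algorithm, even with unit edge lengths. Our exponents are far below the known upper bounds, and we have no reason to think that they are optimal. What is the right exponent for unweighted projective-planar graphs?

Our results say nothing about planar graphs, so the question of~\cite{AMW23} is not settled here. Lemma~\ref{lem:band} uses two routes whose lengths add up to a constant. One grid must therefore realize $M$ and the other $-M$, and this is what forces the twist. For the same reason, we have no lower bound for graphs on the torus.

Finally, the bound against all algorithms needs apex vertices and an unbalanced hypothesis. It would be good to derive such a bound for unweighted graphs on a fixed surface, or from the hardness of triangle detection in balanced sparse graphs. We also do not know whether the radius has a similar lower bound.

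\end{document}
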